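\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathcal{E}}

\title{Fully Dynamic $(1+\eps)$-Approximate Matching\\ in Polylogarithmic Smoothed Update Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We present a randomized data structure that maintains a $(1+\eps)$-approximate maximum matching in a general fully dynamic graph. It is correct with high probability on every update sequence, and it is fast whenever the updates to different edges are not synchronized. In particular, let an adversary choose any update sequence with at most $m$ edges present at a time, and shift the whole history of each edge by an independent random delay of scale $W$. Then the expected amortized update time is $(1+m/W)\cdot\mathrm{poly}(\log n,1/\eps)$. If the edges follow arbitrary independent stationary processes, it is $\mathrm{poly}(\log n,1/\eps)$. To our knowledge, no matching with a constant ratio below $2$ was known to be maintainable in polylogarithmic time on such inputs. The worst-case version of the problem remains open.
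\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

Let $G=(V,E)$ be an undirected graph with $n$ nodes and $m$ edges, and let $\mu(G)$ be the size of a largest matching in $G$. A matching is \emph{$c$-approximate} if it has at least $\mu(G)/c$ edges. For every fixed $\eps>0$, a $(1+\eps)$-approximate matching can be computed in linear time~\cite{DP14}.

In the fully dynamic setting, edges are inserted and deleted, and the matching has to be kept up to date. The counterpart of a linear-time algorithm is now a data structure with polylogarithmic update time. Whether such a data structure can achieve the ratio $1+\eps$ is the central open question about dynamic matching. We do not settle it for worst-case inputs. We show that the answer is positive as soon as the adversary loses one power, that of coordinating the timing of different edges. The adversary still chooses the edges, how often each one is updated, and the length of every period in which it is present or absent.

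\subsection{Previous work.}

Onak and Rubinfeld~\cite{OR10} obtained a constant ratio in polylogarithmic update time. A maximal matching, which is $2$-approximate, can be maintained in constant amortized time against an oblivious adversary~\cite{Sol16}, and deterministically in $n^{1/2+o(1)}$ time~\cite{CKS26}. Bhattacharya, Henzinger and Italiano~\cite{BHI15} maintained a $(2+\eps)$-approximate fractional matching deterministically. They also introduced \emph{kernels}, which are sparse subgraphs that retain a large matching. An integral $(2+\eps)$-approximation in deterministic polylogarithmic time followed in~\cite{BHN16}.

For constant ratios below $2$, the known bounds are polynomial. The ratio $3/2+\eps$ takes $O_\eps(m^{1/4})$ time~\cite{BS16}. The ratio $1+\eps$ takes $O_\eps(\sqrt m)$ time~\cite{GP13}, or $O_\eps(n/2^{\Omega(\sqrt{\log n})})$ time in bipartite graphs~\cite{Liu24}. Further bounds~\cite{BG24,AKK25} are governed by the density $\mathrm{ORS}$ of ordered Ruzsa--Szemer\'edi graphs, which is at least $n^{\Omega(1/\log\log n)}$~\cite{FLN02}. More is possible if only the size of the matching is needed~\cite{Beh23,BKSW23,BKS23}, or if the updates are all insertions or all deletions (see~\cite{Che26}).

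Alberts and Henzinger~\cite{AH98} studied dynamic graph algorithms on random updates, in a model where the deleted edge is chosen uniformly. Meir and Paz~\cite{MP25} applied smoothed analysis~\cite{ST04} to them, with noise that replaces some of the updates by random ones. Graphs whose edges are independent Markov chains are a standard model of evolving networks~\cite{CMM08}.

\subsection{Our results.}

We divide time into rounds $1,\dots,T$. There is a finite set $\E$ of possible edges, and parallel edges are allowed. The \emph{history} $X_e\subseteq\mathbb Z$ of an edge $e$ is the set of rounds in which it is present, and $G_t=\{e: t\in X_e\}$. The data structure starts with the empty graph. In round $t$ it receives the updates that lead to $G_t$, and it must then hold a matching of $G_t$. A round without updates takes no time. The usual dynamic model has one update per round.

Let $N$ be a sufficiently large upper bound on $|V|$, $|\E|\cdot T$ and $1/\eps$. The notation $\Ot(\cdot)$ hides factors polynomial in $\log N$ and $1/\eps$. Arithmetic operations have unit cost.

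\begin{definition}
\label{def:smooth}
Let $W\in[1,\infty]$. A random input is \emph{$W$-smooth} if the histories are independent, and shifting a history by one round in either direction changes the probability of any event about it by a factor of at most $\exp(1/W)$.
\end{definition}

\begin{theorem}
\label{th:main}
There is a randomized data structure, given only $\eps\in(0,1]$ and $N$, with the following properties.
\begin{enumerate}
\item On every input, even an adaptively chosen one, with probability at least $1-1/N$ it holds a $(1+\eps)$-approximate matching at the end of every round. If at most $m$ edges are present at a time, its expected amortized update time is $\Ot(\sqrt m)$.
\item On a $W$-smooth input, its expected total time is $\Ot(1+\Ex[U]+\Ex[m]\cdot T/W)$. Here $U$ is the number of updates and $m$ is the largest number of edges present at a time.
\end{enumerate}
\end{theorem}

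A stationary history is one whose distribution is invariant under shifts. This is the case $W=\infty$.

\begin{corollary}
\label{cor:stationary}
If the edges have independent stationary histories, then a $(1+\eps)$-approximate matching can be maintained in $\Ot(1)$ expected amortized time per update.
\end{corollary}

For example, each edge may be a two-state Markov chain in equilibrium with its own rates. It may also follow its own arbitrary periodic pattern, with a uniformly random phase. The second consequence is a smoothed bound for arbitrary update sequences.

\begin{theorem}
\label{th:delay}
Fix any sequence of $U\le\mathrm{poly}(n)$ updates at times $1,\dots,U$ that starts from the empty graph and has at most $m$ edges present at a time. Let $1\le W\le U$. For each edge $e$, independently draw $\delta_e$ with density $\exp(-|\delta|/W)/(2W)$, and add $\delta_e$ to the time of every update to $e$. On the reordered sequence, a $(1+\eps)$-approximate matching can be maintained after every update, with high probability, in $\Ot(1+m/W)$ expected amortized time.
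\end{theorem}

The perturbation adds no edge, removes no edge, and changes no lifetime. The bound is polynomially below $\sqrt m$ once $W\ge m^{1/2+\Omega(1)}$. To make it polylogarithmic we need $W$ close to $m$, which is a strong perturbation, comparable to random order in a stream of $m$ edges. Table~\ref{table} compares the bounds.

\begin{table}[h]
\begin{center}
\begin{tabular}{||c|c|c|c||}
\hline
\textbf{Ratio} & \textbf{Update time} & \textbf{Input} & \textbf{Reference}\\
\hline\hline
$2+\eps$ & $\Ot(1)$ & arbitrary & \cite{BHN16}\\ \hline
$2$ & $O(1)$ & oblivious & \cite{Sol16}\\ \hline
$3/2+\eps$ & $\Ot(m^{1/4})$ & arbitrary & \cite{BS16}\\ \hline
$1+\eps$ & $\Ot(\sqrt m)$ & arbitrary & \cite{GP13}\\ \hline
$1+\eps$ & $\Ot(n/2^{\Omega(\sqrt{\log n})})$ & bipartite & \cite{Liu24}\\ \hline
$1+\eps$ & $n^{o(1)}\cdot\mathrm{ORS}$, for fixed $\eps$ & arbitrary & \cite{AKK25}\\ \hline\hline
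$1+\eps$ & $\Ot(1+m/W)$ & random delays of scale $W$ & This paper\\ \hline
$1+\eps$ & $\Ot(1)$ & independent stationary edges & This paper\\ \hline
\end{tabular}
\end{center}
\caption{Fully dynamic data structures that maintain an explicit matching.}
\label{table}
\end{table}

\subsection{Our techniques.}

Consider a dense graph that hardly changes, together with $O(n)$ pendant edges that change quickly. The pendant edges decide which nodes are available to the dense graph. Hence every $n$ updates can ask for a matching in a new induced subgraph, and in a Ruzsa--Szemer\'edi graph these matchings can all be disjoint.

Our first step rules this out when the fast edges are independent. We assign prices to the nodes by a regularized dual of the matching problem, and show that one edge changes the price vector only slightly \emph{in the $\ell_1$ norm}. It follows that only linearly many pairs of nodes have noticeably correlated prices. For the other pairs, an edge that is useful at typical prices is useful often. This yields one kernel of linear size that serves almost every outcome of the fast edges (Section~\ref{sec:kernel}). Applying this at every time scale, we find that a smooth input has a sequence of kernels in which old edges are rarely exchanged (Section~\ref{sec:smooth}).

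These kernels depend on the distribution and on the future, and the data structure never computes them. Our second step shows that their existence is enough (Section~\ref{sec:ds}). The data structure samples edges by weight, computes prices on the sample, and tests the prices against the whole graph in sublinear time. If the test fails, it raises the weights of violated edges. It visits an edge with a probability roughly inverse to the number of younger edges, so one trial costs only $\Ot(n)$ in expectation.

Sampling and reweighting go back to Clarkson~\cite{Cla95} and were applied to matching by Assadi~\cite{Ass24}. Congestion balancing~\cite{BGS20} is closely related. Our potential function follows the analysis of Winnow~\cite{Lit88} and of shifting experts~\cite{HW98}. Reusing edges learned earlier is central to~\cite{BG24,AKK25}, and sublinear estimators entered dynamic matching in~\cite{Beh23,BKSW23}. Regularization was used to stabilize matchings in~\cite{KY23}. The closest relatives of Theorem~\ref{th:kernel} are the sparsifiers for stochastic matching~\cite{BDH20,ABGR25}, whose analyses also limit correlations between nodes, and those for independent vertex arrivals~\cite{ACR26}. The bounds in~\cite{BDH20,ABGR25} depend on the smallest edge probability. Ours cannot, since the probabilities here may be polynomially small.

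\section{Kernels Against Independent Edges}
\label{sec:kernel}

In Sections~\ref{sec:kernel}--\ref{sec:smooth} we work with multigraphs on $n\le N^{O(1)}$ nodes and allow additive errors proportional to $n$. Section~\ref{sec:final} removes these errors. Fix a power of two $\gamma\le 1/4$.

In Section~\ref{sec:value} we define a quantity $\val(E)$ that lies within $2\gamma n$ of $\mu(E)$. Call a random edge set \emph{independent} if it contains each edge independently, with arbitrary probabilities in $[0,1]$. In Section~\ref{sec:kernel:proof} we prove the following theorem.

\begin{theorem}
\label{th:kernel}
Let $\alpha\in(0,1/4]$ and $\kappa=1296\,\gamma^{-5}\alpha^{-12}$. For every fixed edge set $D$ and every independent edge set $F$, there is a fixed set $H\subseteq D$ with $|H|\le\kappa n$ and
\[
\Ex\val(H\cup F)\ge\Ex\val(D\cup F)-7\alpha n .
\]
\end{theorem}

\subsection{The regularized value and its properties.}
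\label{sec:value}

In the definitions below, parallel edges count as one edge. Merging them preserves independence. For prices $y\in\mathbb R_{\ge0}^n$ and an edge $e=(a,b)$, let $\gap_y(e)=1-y_a-y_b$. We write $r^+=\max(r,0)$.

\begin{definition}
Let $P(E)$ be the set of vectors $z+s$, where $z$ is a convex combination of matchings in $E$ and $s\in[0,\gamma^2]^E$. Define
\[
\mathcal L(y,x)=\sum_v\Big(y_v+\frac{\gamma}{2}y_v^2\Big)+\sum_e x_e\gap_y(e),\qquad
\Psi_E(y)=\max_{x\in P(E)}\mathcal L(y,x),\qquad
\val(E)=\min_{y\ge0}\Psi_E(y).
\]
\end{definition}

The set $P(E)$ is closed downwards, so replacing $\gap$ by $\gap^+$ does not change $\Psi_E$. The function $\Psi_E$ is $\gamma$-strongly convex. Its unique minimizer $y(E)$ lies in $[0,1]^n$, since lowering a price to $1$ leaves $\gap^+$ unchanged. The next three inequalities follow from the definition and from strong convexity.
\begin{align}
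\gamma^2\sum_{e\in D\setminus E}\gap_y^+(e)\ \le\ \Psi_{E\cup D}(y)-\Psi_E(y)\ &\le\ 2\sum_{e\in D\setminus E}\gap_y^+(e), \label{eq:add}\\
\Psi_E(y')-\Psi_E(y)\ &\le\ 2\|y'-y\|_1\qquad\text{if } y_v\le y'_v\le4\text{ for all }v, \label{eq:raise}\\
\Psi_E(y)-\val(E)\ &\ge\ \tfrac{\gamma}{2}\|y-y(E)\|_2^2 . \label{eq:convex}
\end{align}
In particular, $\val$ is monotone under adding edges.

\begin{lemma}
\label{lm:mu}
We have $\mu(E)\le\val(E)\le\mu(E)+2\gamma n\le n$.
\end{lemma}

\begin{proof}
Every matching $M$ satisfies $|M|\le\sum_v y_v+\sum_{e\in M}\gap_y(e)$ for all $y\ge 0$. This gives the first inequality.

By the Tutte--Berge formula, there is a node set $A$ with $\mu(E)=|A|+\sum_C\lfloor|C|/2\rfloor$, where $C$ ranges over the components left after deleting $A$. Set $y=1$ on $A$, $y=1/2$ on the components with more than $1/\gamma$ nodes, and $y=0$ on the other, small, components. Only edges inside small components have a positive gap, and there are at most $n/(2\gamma)$ of them. Thus $s$ contributes at most $\gamma n/2$ to $\Psi_E(y)$, and so does the quadratic term. The remaining terms add up to at most $|A|+\sum_{\text{large}}|C|/2+\sum_{\text{small}}\lfloor|C|/2\rfloor\le\mu(E)+\gamma n/2$.
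\end{proof}

By the minimax theorem, there is an $x\in P(E)$ that maximizes $\mathcal L(y(E),\cdot)$ and for which $y(E)$ minimizes $\mathcal L(\cdot,x)$ over $y\ge0$. Fix one and call it $x(E)$. Let $d_v$ be the sum of $x_e$ over the edges at $v$. The derivative of $\mathcal L$ in $y_v$ is $1+\gamma y_v-d_v$, and it is nonnegative at the minimizer. Hence $d_v\le2$, and
\begin{equation}
\label{eq:x}
x_e(E)\le2\ \text{ for all } e,\qquad \sum_e x_e(E)\le n .
\end{equation}

\begin{lemma}
\label{lm:stable}
For every $e\in E$, we have $\|y(E)-y(E\setminus\{e\})\|_1\le 2x_e(E)/\gamma$.
\end{lemma}

\begin{proof}
Let $y$, $x=z+s$ and $d$ belong to $E\setminus\{e\}$, and let $y'$, $x'=z'+s'$ and $d'$ belong to $E$. Let $\sigma\in\{-1,0,1\}^n$ be the sign vector of $y'-y$. The direction $\sigma$ is feasible at $y$, and $-\sigma$ is feasible at $y'$. Therefore $\langle \mathbf 1+\gamma y-d,\sigma\rangle\ge0\ge\langle\mathbf 1+\gamma y'-d',\sigma\rangle$, which gives
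\[
\gamma\|y'-y\|_1\le\langle d'-d,\sigma\rangle .
\]
We show that the right side is at most $2x'_e$. We use the following observation. If a vector $\chi$ has exactly two nonzero entries, each $\pm1$, then $\langle\chi,\sigma\rangle>0$ implies $\langle\chi,y'-y\rangle>0$.

First consider $s$ and $s'$. An edge $f=(a,b)\neq e$ contributes $(s'_f-s_f)(\sigma_a+\sigma_b)$. If $\sigma_a+\sigma_b>0$, then $\gap_{y'}(f)<\gap_y(f)$, and the optimality of $s$ and $s'$ gives $s'_f\le s_f$. The case $\sigma_a+\sigma_b<0$ is symmetric. So $f$ contributes at most zero. The edge $e$ contributes at most $2s'_e$.

Next, write $z$ and $z'$ as the expectations of random matchings $M$ and $M'$. These have maximum weight under $\gap_y$ and $\gap_{y'}$, respectively. The indicator of the nodes covered by $M'$, minus that for $M$, equals $\sum_Q\chi_Q$. Here $Q$ ranges over the paths of $M\triangle M'$, and $\chi_Q$ has entries $\pm1$ at the two ends of $Q$. Suppose that $e\notin Q$, and let $c=|M'\cap Q|-|M\cap Q|$. Switching along $Q$ improves neither matching, so $c-\langle\chi_Q,y\rangle\le0$ and $-c+\langle\chi_Q,y'\rangle\le0$. Thus $\langle\chi_Q,y'-y\rangle\le0$, and hence $\langle\chi_Q,\sigma\rangle\le0$. A path containing $e$ contributes at most $2$, and it exists with probability at most $z'_e$.
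\end{proof}

\begin{lemma}
\label{lm:random}
Let $F$ and $F'$ be independent edge sets, and let $\alpha,\rho\in[0,1]$.
\begin{enumerate}
\item If $\Pr[e\in F']\ge(1-\rho)\Pr[e\in F]$ for every edge $e$, then $\Ex\val(F')\ge\Ex\val(F)-\rho n$.
\item We have $\Pr[\,|\val(F)-\Ex\val(F)|>\alpha n\,]\le2\exp(-\alpha^2n/10)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Setting $x(E)$ to zero on a set $D\subseteq E$ lowers $\mathcal L(y,x(E))$ by at most $\sum_{e\in D}x_e(E)$, for every $y\ge0$. Hence
\begin{equation}
\label{eq:remove}
\val(E\setminus D)\ge\val(E)-\sum_{e\in D}x_e(E).
\end{equation}
For the first part, couple the sets so that $F'$ contains the result of discarding each edge of $F$ independently with probability $\rho$. Each class of parallel edges is lost with probability at most $\rho$. Now apply~\eqref{eq:x} and~\eqref{eq:remove}.

For the second part we use the self-bounding inequality of~\cite{BLM00}. Let $Y\ge0$ be a function of independent variables, and for each $i$ let $Y_i$ be a function of all but the $i$th variable. If $0\le Y-Y_i\le1$ and $\sum_i(Y-Y_i)\le Y$, then $\Pr[|Y-\Ex Y|\ge r]\le2\exp(-r^2/(2\Ex Y+2r/3))$. By~\eqref{eq:x} and~\eqref{eq:remove}, this applies to $Y=(\val(F)+n)/2$ and $Y_e=(\val(F\setminus\{e\})+n)/2$. Take $r=\alpha n/2$ and use $\Ex Y\le n$.
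\end{proof}

\subsection{Proof of Theorem~\ref{th:kernel}.}
\label{sec:kernel:proof}

\paragraph{Building the kernel.}
Merge parallel edges, and let $\delta=\gamma^2\alpha^6/18$. Given $H$, consider the random prices $y=y(H\cup F)$. For $e\in D\setminus H$, let $r_e=\gap_y^+(e)$ if $e\notin F$, and $r_e=0$ otherwise. Start with $H=\emptyset$. While some $e\in D\setminus H$ has $\Ex r_e\ge\delta$, add it to $H$.

Each addition raises $\Ex\val(H\cup F)$. Indeed, let $\eta=\gamma\delta/2\le\gamma^2$, let $E=H\cup F$, and suppose that $e=(a,b)\notin E$. By~\eqref{eq:add} and~\eqref{eq:convex}, any prices $y+u\ge0$ satisfy
\[
\Psi_{E\cup\{e\}}(y+u)\ge\val(E)+\tfrac\gamma2(u_a^2+u_b^2)+\eta(\gap_y(e)-u_a-u_b)\ge\val(E)+\eta\gap_y(e)-\eta^2/\gamma .
\]
Together with monotonicity, this shows that the value always rises by at least $\eta r_e-\eta^2/\gamma$. The expected gain is thus at least $\gamma\delta^2/4$. As $0\le\val\le n$, the process stops with $|H|\le4n/(\gamma\delta^2)=\kappa n$. From now on $H$ is the final set, so that $\Ex r_e<\delta$ for all $e\in D\setminus H$.

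\begin{claim}
\label{cl:cov}
There are numbers $C_{ab}\ge0$ with $\sum_{a,b}C_{ab}\le8n/\gamma^2$ such that $|\Cov(\varphi(y_a),\psi(y_b))|\le C_{ab}$ for all $1$-Lipschitz functions $\varphi,\psi$.
\end{claim}

\begin{proof}
Order the pairs of nodes, let $p_e=\Pr[e\in F]$, and let $\Ex_e$ denote expectation given the outcomes of the pairs before $e$. For a function $f$ of $F$, let $\Delta_ef=f(F\cup\{e\})-f(F\setminus\{e\})$. The Doob martingale of $f$ has increments $(\mathbf 1_{e\in F}-p_e)\,\Ex_e\Delta_ef$. Therefore
\[
\Cov(f,g)=\sum_e p_e(1-p_e)\,\Ex\big[\Ex_e\Delta_ef\cdot\Ex_e\Delta_eg\big].
\]
So we may take $C_{ab}=\sum_ep_e\,\Ex\big[\Ex_e|\Delta_ey_a|\cdot\Ex_e|\Delta_ey_b|\big]$. By Lemma~\ref{lm:stable} and~\eqref{eq:x}, we always have $\|\Delta_ey\|_1\le4/\gamma$. Since $\Delta_ey$ does not depend on whether $e\in F$, the same two facts give
\[
\sum_ep_e\,\Ex\|\Delta_ey\|_1=\Ex\sum_{e\in F}\|\Delta_ey\|_1\le2n/\gamma .
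\]
The sum of the $C_{ab}$ is at most the product of these two bounds.
\end{proof}

\paragraph{Extending the prices to $D$.}
For each node $v$, let $q_v$ be the least number with $\Pr[y_v\le q_v]\ge\alpha$. Call an edge $e=(a,b)\in D\setminus H$ \emph{bad} if $q_a+q_b<1-3\alpha$. We show that few edges are bad.

Let $\varphi_v=(q_v+\alpha-y_v)^+$, so that $\Ex\varphi_v\ge\alpha^2$. For a bad edge, $\varphi_a\varphi_b\le1$, and $\varphi_a\varphi_b>0$ implies $\gap_y(e)>\alpha$. Claim~\ref{cl:cov} and Markov's inequality for $r_e$ give
\[
\alpha^4\le\Ex\varphi_a\cdot\Ex\varphi_b\le C_{ab}+\delta/\alpha+\Pr[e\in F\text{ and }\gap_y(e)>\alpha].
\]
Since $\Psi_{H\cup F}(y)\le n$, at most $n/(\gamma^2\alpha)$ edges of $F$ have a gap above $\alpha$. Also $\delta/\alpha\le\alpha^4/2$. Summing over the bad edges, we find that their number is at most $(2/\alpha^4)\cdot9n/(\gamma^2\alpha)=\alpha n/\delta$.

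Finally, let $y'_v=\max(y_v,q_v)+3\alpha/2$. As $\Pr[y_v<q_v]\le\alpha$, we have $\Ex\|y'-y\|_1\le5\alpha n/2$. Among the edges of $D\setminus H$, only the bad ones can have a positive gap under $y'$. By~\eqref{eq:add} and~\eqref{eq:raise},
\[
\val(D\cup F)\le\Psi_{D\cup F}(y')\le\val(H\cup F)+2\|y'-y\|_1+2\sum_{e\text{ bad}}r_e .
\]
The last two terms have expectation at most $5\alpha n+2\alpha n$. The theorem follows.\qed

\section{A Data Structure That Competes with Kernels}
\label{sec:ds}

\subsection{Overview of our approach.}

Let $\xi=\gamma^5/144$, and let $k\ge1$ be a parameter. In this section $\Ot(\cdot)$ also hides factors polynomial in $k$ and $1/\gamma$. Each insertion creates a new \emph{item}, which lasts until that edge is deleted. We write $E$ for the current edge set.

Whenever a round ends and at least $\gamma n$ updates have occurred since the previous call (or since the start), we call a subroutine REBUILD that returns a matching. We bound its running time in terms of the following object, which appears only in the analysis.

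\begin{definition}
\label{def:schedule}
Fix an update sequence. A \emph{lease} consists of an item and a run of consecutive calls during which the item is present. Its \emph{depth} is the largest number of younger items present at one time, up to its last call. A \emph{kernel schedule} is a set of leases, those of any one item being disjoint, such that at every call the set $K$ of leased items satisfies
\[
|K|\le kn\qquad\text{and}\qquad\val(K)\ge\val(E)-\xi n .
\]
The \emph{cost} of the schedule is the sum of $1+\mathrm{depth}/n$ over its leases.
\end{definition}

\begin{theorem}
\label{th:ds}
The data structure has the following properties. The first two hold against an adaptive adversary.
\begin{enumerate}
\item With probability at least $1-N^{-8}$, every call returns a matching of size at least $\mu(E)-8\gamma n$.
\item If at most $m$ edges are present at a time, the expected amortized update time is $\Ot(1+\min(n,m/n))$.
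\item On a fixed sequence of $U$ updates that has a kernel schedule of cost $C$, the expected total time is $\Ot(U+C)$.
\end{enumerate}
\end{theorem}

We use two known algorithms.

\begin{theorem}[\cite{DP14}]
\label{th:dp}
In a weighted graph with $m$ edges, a matching with at least $1-\delta$ times the maximum weight can be computed in $O(m\delta^{-1}\log\delta^{-1})$ time.
\end{theorem}

\begin{theorem}[\cite{Beh21}]
\label{th:est}
Given adjacency-matrix access to an $n$-node graph $\Gamma$, one can compute in $O(n\gamma^{-3}\,\mathrm{polylog}\,n)$ time a number $\tilde\mu$ that satisfies $\mu(\Gamma)/2-\gamma n\le\tilde\mu\le\mu(\Gamma)$ with high probability.
\end{theorem}

Taking the median of $O(\log N)$ runs reduces the failure probability of the estimate to $N^{-10}$. We also need to compute prices on a sparse graph.

\begin{lemma}
\label{lm:solve}
Given a set $S$ of $\Ot(n)$ edges, we can compute in $\Ot(n)$ time a vector $y\in[0,1]^n$, whose entries are multiples of $\xi/4$, with $\Psi_S(y)\le\val(S)+\xi n$.
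\end{lemma}

\begin{proof}
We perform $R=\lceil(8(n+|S|)/(\xi n))^2\rceil$ steps, starting from $y^1=0$. In step $i$ we use Theorem~\ref{th:dp} to find $x^i\in P(S)$ with $\mathcal L(y^i,x^i)\ge\Psi_S(y^i)-\xi n/4$. The function $\mathcal L(\cdot,x^i)$ is convex and separable, and its derivative in coordinate $v$ is at most $g_v=2+\deg_S(v)$ in absolute value. In each coordinate we take a gradient step with step size $1/(g_v\sqrt R)$ and project onto $[0,1]$. Online gradient descent then has regret at most $g_v\sqrt R$ in that coordinate~\cite{Zin03}. Since $\mathcal L(y(S),x^i)\le\val(S)$, we get
\[
\frac1R\sum_i\Psi_S(y^i)\le\val(S)+\frac{\xi n}4+\frac{2(n+|S|)}{\sqrt R}\le\val(S)+\frac{\xi n}2 .
\]
We return the average of the $y^i$, rounded up to multiples of $\xi/4$. Convexity and~\eqref{eq:raise} give the bound.
\end{proof}

\subsection{Data structures.}

Set
\[
\theta=\frac{\xi}{6k},\qquad Z=n\ln(1+4/\xi)+\frac{n}{\xi\gamma^2}\ln(n^2+1)+10\ln N .
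\]
We maintain the following information.
\begin{itemize}
\item The items are divided into \emph{levels} $0,1,2,\dots$. Level $i$ is a list of at most $2^in$ items, sorted by age. We denote the level of an item $e$ by $\ell(e)$. Only $O(\log N)$ levels are ever used.
\item Each item has an \emph{excess} $u_e\ge0$ and a \emph{weight} $w_e=1/N+u_e$. A balanced tree of partial sums lets us draw an item in proportion to its weight in $O(\log N)$ time.
\item A dictionary stores the adjacent pairs of nodes, together with their items.
\end{itemize}

\begin{invariant}
\label{inv:mass}
The total excess in each level is at most $Z/\theta$.
\end{invariant}

\paragraph{Handling an edge insertion.}
The new item enters level $0$ with zero excess. While some level has too many items, we move its oldest item up one level and reset the excess of that item to zero.

\paragraph{Handling an edge deletion.}
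We remove the item from all the structures.

\medskip\noindent Both operations take $\Ot(1)$ time and preserve the invariant.

\subsection{The subroutine REBUILD.}

The subroutine appears in Figure~\ref{fig:rebuild}. We call one iteration of its main loop a \emph{trial}. A trial is \emph{accepted} if it returns in Step~05, and \emph{rejected} otherwise.

\begin{figure}[htbp]
\centerline{\framebox{\begin{minipage}{5.9in}
\begin{tabbing}
01. \ \= Let $m'$ be the number of adjacent pairs. {\sc Repeat} $\lceil m'/n\rceil$ times:\\
02. \> \quad \= Draw $\lceil\sum_ew_e\rceil$ items independently by weight. Let $S$ be the set of their pairs.\\
03. \> \> Compute prices $y$ for $S$ by Lemma~\ref{lm:solve}.\\
04. \> \> Compute $\tilde\mu$ for the graph $\Gamma$ of adjacent pairs $e\notin S$ with $\gap_y(e)>\gamma$.\\
05. \> \> {\sc If} $\tilde\mu<\gamma n$, {\sc Return} a matching of size at least $(1-\gamma)\mu(S)$.\\
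06. \> \> Call an item \emph{violated} if its pair is not in $S$ and its gap exceeds $2\xi$.\\
07. \> \> {\sc For} each level $i$, with probability $2^{-i}$:\\
08. \> \> \quad \= Record the weight $w_e$ of each item in level $i$, and then multiply $u_e$ by $1-\theta$.\\
09. \> \> \> {\sc If} the recorded weights of the violated items in level $i$ sum to at most $Z$,\\
\> \> \> \quad add to the excess of each such item its recorded weight.\\
10. \> {\sc Return} a matching of size at least $(1-\gamma)\mu(E)$, computed on the adjacent pairs.
\end{tabbing}
\end{minipage}}}
\caption{\label{fig:rebuild} REBUILD(). Steps 05 and 10 use Theorem~\ref{th:dp}.}
\end{figure}

Steps~08--09 turn a total excess of at most $Z/\theta$ into one of at most $(1-\theta)Z/\theta+Z=Z/\theta$. So Invariant~\ref{inv:mass} always holds, and $|S|=\Ot(n)$. The graph $\Gamma$ is never built, as an adjacency query to it takes $O(\log N)$ time. Likewise, we check whether an item is violated only when its level is visited. A trial visits at most $n$ items per level in expectation. Thus a trial takes $\Ot(n)$ expected time, whatever happened before it. The cost of Step~10 can be charged to the preceding trials.

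\begin{lemma}
\label{lm:accept}
If the estimate $\tilde\mu$ is correct and the trial is accepted, then the returned matching has at least $\mu(E)-8\gamma n$ edges.
\end{lemma}

\begin{proof}
We have $\mu(\Gamma)<4\gamma n$. A maximum matching $M$ of $E$ satisfies $|M|\le\sum_vy_v+\sum_{e\in M}\gap_y(e)$. The first sum and the edges of $M\cap S$ contribute at most $\Psi_S(y)$. The edges of $M\cap\Gamma$ contribute at most $4\gamma n$, and the other edges at most $\gamma n/2$. By Lemmas~\ref{lm:mu} and~\ref{lm:solve}, we get $\mu(E)\le\mu(S)+7\gamma n$. Step~05 loses at most $\gamma n/2$ more.
\end{proof}

\begin{lemma}
\label{lm:reject}
Let $K$ be a set of items with $\val(K)\ge\val(E)-\xi n$. If the estimate $\tilde\mu$ is correct and the trial is rejected, then at least $2\xi n$ items of $K$ are violated.
\end{lemma}

\begin{proof}
We first show that $\val(E)>\val(S)+8\xi n$. Suppose not, and let $y^*=y(E)$. Since $\Psi_S(y^*)\le\val(E)$, inequality~\eqref{eq:convex} gives $\|y^*-y(S)\|_2^2\le16\xi n/\gamma$. It also gives $\|y-y(S)\|_2^2\le2\xi n/\gamma$. Hence
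\[
\|y^*-y\|_1\le6n\sqrt{\xi/\gamma}=\gamma^2n/2 .
\]
The graph $\Gamma$ has a matching with at least $\gamma n$ edges. Their gaps sum to at least $\gamma^2n$ under $y$, and so to at least $\gamma^2n/2$ under $y^*$. By~\eqref{eq:add}, $\val(E)\ge\Psi_S(y^*)+\gamma^4n/2>\val(S)+8\xi n$. This is a contradiction.

Now raise every price in $y$ by $\xi$, and call the result $y'$. An item whose pair is outside $S$ has a positive gap under $y'$ only if it is violated. If $K$ has $\nu$ violated items, then~\eqref{eq:add} and~\eqref{eq:raise} give
\[
\val(S)+7\xi n\le\val(K)\le\Psi_{S\cup K}(y')\le\val(S)+3\xi n+2\nu .\qedhere
\]
\end{proof}

\begin{lemma}
\label{lm:net}
In each trial, with probability at least $1-N^{-10}$, the violated items have total weight at most $Z$.
\end{lemma}

\begin{proof}
The set of violated items is determined by $y$ and by the pairs of $S$ whose gap exceeds $2\xi$. Since $\Psi_S(y)\le2n$, there are at most $n/(\xi\gamma^2)$ such pairs. So the set belongs to a family, fixed before Step~02, of at most $(1+4/\xi)^n(n^2+1)^{n/(\xi\gamma^2)}=\exp(Z)N^{-10}$ sets. No violated item was drawn, while a fixed set of weight above $Z$ is missed with probability at most $\exp(-Z)$. A union bound finishes the proof.
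\end{proof}

\subsection{Bounding the amortized update time.}

\begin{proof}[Proof of Theorem~\ref{th:ds}]
There are at most $N^2$ trials, so the first part follows from Lemma~\ref{lm:accept}. A call takes $\Ot(n+m')$ expected time, where $m'\le\min(n^2,m)$, and it is preceded by at least $\gamma n$ updates. This gives the second part.

For the third part, fix a kernel schedule of cost $C$. Every weight lies between $1/N$ and $w_{\max}=1+Z/\theta$. With $K$ the set of currently leased items, define the potential
\[
\Phi=\sum_{e\in K}2^{\ell(e)}\ln(w_{\max}/w_e)\ \ge\ 0 .
\]

\emph{Outside the trials.} Here $\Phi$ rises only when a lease begins or a leased item moves up. Either event adds at most $2^{\ell(e)}\ln(Nw_{\max})$, where $\ell(e)$ is the level after the event. An item leaves level $i$ for level $i+1$ only when $2^in$ younger items are present. Hence $2^{\ell(e)}\le\max(1,2\,\mathrm{depth}/n)$ throughout a lease. Summing a geometric series for each lease, we see that these increases total at most $4C\ln(Nw_{\max})$.

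\emph{During a trial.} An accepted trial does not change $\Phi$. Consider a rejected trial, and condition on Steps~02--04. If the level of an item is visited, its weight is multiplied by at least $1-\theta$. If Step~09 also raises its excess, the factor is at least $2(1-\theta)$. The probability $2^{-\ell(e)}$ of the visit cancels the coefficient in $\Phi$. So the expected change in $\Phi$ is always at most $2\theta kn=\xi n/3$.

Call the trial \emph{good} if $\tilde\mu$ is correct and the event of Lemma~\ref{lm:net} holds. In a good rejected trial, the test in Step~09 succeeds at every visited level. By Lemma~\ref{lm:reject}, the expected change is then at most $\xi n/3-2\xi n\ln2\le-\xi n$. A trial is good with probability at least $1-2N^{-10}$. Therefore, given everything before a trial, the expected change in $\Phi$ is at most
\[
-\xi n\,\big(1/2-\Pr[\text{the trial is accepted}]\big).
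\]

There are at most $U/(\gamma n)$ calls, and each has at most one accepted trial. Since $\Phi$ starts at zero and stays nonnegative, the expected number of trials is at most
\[
\frac{2U}{\gamma n}+\frac{8C\ln(Nw_{\max})}{\xi n}.
\]
Each takes $\Ot(n)$ expected time, and the third part follows.
\end{proof}

\section{Kernel Schedules for Smooth Inputs}
\label{sec:smooth}

We now fix the remaining parameters. Let $\alpha$ be the largest power of two that is at most $\xi/(23(\log_2N+2))$. Let $\kappa$ be as in Theorem~\ref{th:kernel}, and let $k=\kappa(\log_2N+1)$ and $n_0=100\alpha^{-2}\ln N$. Both $k$ and $n_0$ are polynomial in $\log N$ and $1/\gamma$.

\begin{theorem}
\label{th:schedule}
Let $n\ge n_0$. With probability at least $1-N^{-5}$, a $W$-smooth input on $n$ nodes has a kernel schedule of cost $\Ot(U+mT/W)$.
\end{theorem}

Smoothness is preserved when $W$ decreases, and $m\le U$. So we may assume that $W\le T$.

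\subsection{Classifying the edges by lifetime.}

A \emph{life} of an edge $e$ is a maximal interval of $X_e$, possibly infinite. Let $2^L$ be the largest power of two that is at most $\max(1,\alpha W)$. The \emph{class} of a life of length $\lambda$ is the largest $i\in\{0,\dots,L\}$ with $2^i\le\alpha\lambda$, or $0$ if there is none. Thus a life of class $i\ge1$ has length at least $2^i/\alpha$, and a life of class $i<L$ has length less than $2^{i+1}/\alpha$.

For $0\le i\le L$, divide the rounds into dyadic \emph{blocks} of length $2^i$, starting at round $1$. Let $I_i(t)$ be the one that contains $t$. For a block $I$ of length $2^i$, let $E_I$ be the set of edges that have a life of class $i$ containing $I$. For each $t$, the sets $E_{I_0(t)},\dots,E_{I_L(t)}$ are disjoint subsets of $G_t$. Let $p_e(i,t)$ be the probability that $t$ lies in a life of $e$ of class $i$.

\begin{lemma}
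\label{lm:life}
We have $(1-6\alpha)\,p_e(i,t)\le\Pr[e\in E_{I_i(t)}]\le p_e(i,t)$. Moreover, if $t$ and $t'$ lie in a common block, then $\Pr[e\in E_{I_i(t')}]\ge(1-7\alpha)\Pr[e\in E_{I_i(t)}]$.
\end{lemma}

\begin{proof}
The upper bound is clear, and it is an equality for $i=0$. Let $i\ge1$ and $\lambda=2^i/\alpha\le W$. For $0\le j<\lambda$, consider the event that a life of $e$ of class $i$ starts in round $t-j$. Such a life contains $t$. So these events are disjoint, and their probabilities sum to at most $p_e(i,t)$. By smoothness, any two of the probabilities differ by a factor of at most $\exp(1)<3$. Hence the events with $j<2^i$ have total probability at most $3\alpha\,p_e(i,t)$. The same bound holds for lives that end fewer than $2^i$ rounds after $t$. Every other life of class $i$ that contains $t$ contains $I_i(t)$. This proves the lower bound.

For the last statement, $|t-t'|\le\alpha W$, and so smoothness gives $p_e(i,t')\ge(1-\alpha)\,p_e(i,t)$.
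\end{proof}

\subsection{Proof of Theorem~\ref{th:schedule}.}

\paragraph{Choosing the kernels.}
We choose a set $H_I\subseteq E_I$ for each block $I$, beginning with the longest blocks. The set $H_I$ will be a function of the sets $E_J$ with $J\supseteq I$. Let $I$ have length $2^i$, and define
\[
A_I=\bigcup_{J\supsetneq I}H_J,\qquad F_{I,t}=\bigcup_{j<i}E_{I_j(t)}\quad\text{for }t\in I .
\]
Condition on the sets $E_J$ with $J\supseteq I$. This fixes $E_I$ and $A_I$. It imposes a separate condition on each history, so $F_{I,t}$ is still an independent edge set. An edge that lies in one of these sets $E_J$ is never in $F_{I,t}$. Any other edge $e$ is in $F_{I,t}$ with conditional probability
\[
\Pr[e\in F_{I,t}]\,\Big/\,\Pr\Big[e\notin\bigcup_{J\supseteq I}E_J\Big].
\]
The denominator does not depend on $t$. By Lemma~\ref{lm:life}, the conditional probability at any round of $I$ is at least $1-7\alpha$ times that at any other.

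Let $t_0$ be the first round of $I$. We obtain $H_I$ from Theorem~\ref{th:kernel}, with $D=E_I$ and with the conditional distribution of $F=A_I\cup F_{I,t_0}$. Then $|H_I|\le\kappa n$. Let $K_t=\bigcup_{i}H_{I_i(t)}$, so that $|K_t|\le kn$.

\paragraph{Bounding the loss.}
Fix $t\in I$, and keep the conditioning. We apply the first part of Lemma~\ref{lm:random} on both sides of the guarantee of Theorem~\ref{th:kernel}, to pass from $t_0$ to $t$. The loss in expectation is then at most $21\alpha n$. Next we apply the second part of the lemma on both sides. Since $n\ge n_0$, with probability at least $1-4N^{-10}$ we have
\begin{equation}
\label{eq:step}
\val(H_I\cup A_I\cup F_{I,t})\ge\val(E_I\cup A_I\cup F_{I,t})-23\alpha n .
\end{equation}
If $I'$ is the half of $I$ that contains $t$, then $H_I\cup A_I=A_{I'}$ and $F_{I,t}=E_{I'}\cup F_{I',t}$. So the inequalities~\eqref{eq:step} for $I_L(t),\dots,I_0(t)$ telescope. With $G'_t=\bigcup_iE_{I_i(t)}$, they give
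\[
\val(K_t)\ge\val(G'_t)-23(L+1)\alpha n .
\]
Both $G_t$ and $G'_t$ are independent edge sets. By Lemmas~\ref{lm:life} and~\ref{lm:random}, we have $\val(G'_t)\ge\val(G_t)-8\alpha n$ with probability at least $1-4N^{-10}$. Recall that $L\le\log_2N$ and $T\le N$. By a union bound, with probability at least $1-N^{-5}$ we have $\val(K_t)\ge\val(G_t)-\xi n$ in every round $t$.

\paragraph{Bounding the cost.}
Each edge of $H_I$ is represented by one item throughout $I$. For each block $I$ that contains a call, we lease these items for the calls in $I$. By the above, this is a kernel schedule. If $a_I$ bounds the depths of the leases of $I$, then they cost at most $\kappa(n+a_I)$ together.

At most $(L+1)U/(\gamma n)$ blocks contain a call, so the terms $\kappa n$ sum to $\Ot(U)$. Let $I$ have length $2^i$ with $i<L$. Its items belong to lives shorter than $2^{i+1}/\alpha$. So we can take $a_I$ to be the number of insertions in the $2^{i+1}/\alpha$ rounds that end with the last round of $I$. An insertion is counted for at most $2/\alpha$ blocks of each length, and these terms also sum to $\Ot(U)$. Finally, there are at most $2T/(\alpha W)+1$ blocks of length $2^L$, and for them we take $a_I=m$. They contribute $\Ot(m+mT/W)$. This completes the proof.\qed

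\section{$(1+\eps)$-approximate matching in $\Ot(1+m/W)$ smoothed update time}
\label{sec:final}

It remains to turn the additive error into a multiplicative one. We use random node contraction, as in~\cite{AKL16,Kis22}.

\subsection{Proof of Theorem~\ref{th:main}.}

Let $\rho$ be the largest power of two that is at most $\eps/84$, and let $\gamma=\rho^2$. For each power of two $b$ with $1\le b\le|V|$, choose $\lceil\rho^{-1}\log_2N\rceil$ independent uniformly random maps $h:V\to\{1,\dots,b/\rho\}$. Their values are drawn when first needed. For each map we run the data structure of Section~\ref{sec:ds} with $n=b/\rho$. It receives an edge $(h(u),h(v))$ for every edge $(u,v)$ with $h(u)\neq h(v)$. A matching in this multigraph corresponds to a matching in $G$.

We keep a single output matching $M$. Deleted edges are removed from $M$. Whenever a call to REBUILD returns a larger matching, it replaces $M$. The cost of the replacement is charged to the call.

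\paragraph{Approximation guarantee.}
Fix any set of $\mu$ disjoint pairs of nodes, where $b/2<\mu\le b$. Reveal the images of their $2\mu$ endpoints one at a time. Each collides with an earlier image with probability at most $2\rho$. So the number of collisions is dominated by a binomial variable with mean $4\rho\mu$, and it reaches $24\rho\mu$ with probability at most $2^{-24\rho\mu}$. This happens for all the maps chosen for $b$ with probability at most $N^{-24\mu}$. There are at most $N^{2\mu}$ sets of $\mu$ pairs. Thus, with probability at least $1-2N^{-22}$, every such set keeps at least $(1-24\rho)\mu$ disjoint pairs under one of its maps.

Assume this event, and assume that the first part of Theorem~\ref{th:ds} holds for all the maps. Together these fail with probability at most $1/N$. At the end of a round, take $b$ with $b/2<\mu(G)\le b$, and take a map that preserves a maximum matching as above. Its data structure has seen fewer than $\gamma n$ updates since its last call, or since the start. Let $M'$ be the matching returned by that call, or the empty matching if there was none. We count every update to $G$ towards the threshold $\gamma n$, including those that $h$ turns into loops. Then $|M|$ is at least $|M'|$ minus the number of deletions since the call, while the contracted optimum has grown by at most the number of insertions. Therefore
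\[
|M|\ge(1-24\rho)\mu(G)-9\gamma n\ge(1-42\rho)\mu(G)\ge\mu(G)/(1+\eps).
\]

\paragraph{Update time.}
There are $\Ot(1)$ maps. Counting the loops only means that $U$ in Theorems~\ref{th:ds} and~\ref{th:schedule} is the number of updates to $G$. Since $\min(n,m/n)\le\sqrt m$, the second part of Theorem~\ref{th:ds} gives the bound $\Ot(\sqrt m)$ on every input.

Now let the input be $W$-smooth, and fix a map. The contracted input is $W$-smooth as well. If $n<n_0$, the same part of Theorem~\ref{th:ds} gives $\Ot(1)$ time per update. Otherwise, Theorem~\ref{th:schedule} and the third part of Theorem~\ref{th:ds} give expected total time $\Ot(U+mT/W)$, except on a set of inputs of probability at most $N^{-5}$. Those inputs take $\Ot(N^{3/2})$ expected time, so they add $\Ot(1)$ to the expectation.\qed

\paragraph{Query time.}
The matching $M$ is stored explicitly. Its size and the mate of any node can be reported in $O(1)$ time.

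\subsection{Proof of Theorem~\ref{th:delay}.}

We run the data structure of Theorem~\ref{th:main} with one update per round. To analyze it, let $N_0=U+|V|+\lceil1/\eps\rceil$. Cover the time interval $[-4W\ln N_0,\ U+4W\ln N_0]$ by rounds of length $\tau=N_0^{-5}$, and continue this grid over the whole line. Let $X_e$ consist of the rounds at whose end $e$ is present in the perturbed sequence. An edge is absent before its first update and keeps its state after its last one. We can take $N=N_0^{O(1)}$.

Shifting $X_e$ by one round corresponds to shifting $\delta_e$ by $\tau$, which changes its density by a factor of at most $\exp(\tau/W)$. So these histories form a $(W/\tau)$-smooth input with at most $U$ updates, and its number of rounds divided by $W/\tau$ is $O(U/W+\log N_0)$. The delays are identically distributed, so the expected number of edges at any fixed time is an average of edge counts of the original sequence. It is therefore at most $m$. By a Chernoff bound, the largest number of edges present at a time has expectation $O(m+\log N)$. We may assume that $m\le U$. Theorem~\ref{th:main} then bounds the expected time on this input by $\Ot(U+mU/W)$.

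Some delay exceeds $4W\ln N_0$ in absolute value with probability at most $N_0^{-3}$. Two given updates to different edges fall within distance $\tau$ with probability at most $\tau$, and two updates to the same edge never do. Hence, with probability at least $1-2N_0^{-3}$, every update falls in the interval and has a round to itself. In that case the actual run coincides with the run just analyzed. In the remaining case it takes $\Ot(U^{3/2})$ expected time by the first part of Theorem~\ref{th:main}, which adds $\Ot(1)$ to the expectation. That part also gives the approximation guarantee after every update.\qed

\end{document}
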